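\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\fan}{\mathrm{fan}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{Flattening Hierarchies via Local Exchanges:\\ Triplet Fitting is Exactly as Approximable as Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a hierarchical analogue of Correlation Clustering. For every three points we are told which two belong together, or that there is a tie. We seek a hierarchy, of any depth and branching, that contradicts as few of these reports as possible. We call this problem Triplet Fitting.

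We prove that an $\alpha$-approximation for Correlation Clustering yields an $(\alpha+\eps)$-approximation for Triplet Fitting, and conversely. The two problems therefore have the same approximation threshold. With current algorithms this gives the ratio $1.3865+\eps$. We know of no earlier constant ratio, and for the special case of finding a median of given hierarchies the previous ratio was $2$. The proof rests on an \emph{exchange theorem} for pairs of hierarchies. It shows that local search settles everything except the grouping of the small children of each node, and that grouping is an instance of Correlation Clustering.
\end{abstract}

\section{Introduction}

Correlation Clustering~\cite{BBC04} is the standard model for clustering from inconsistent judgements. Every pair of points is labelled similar or dissimilar, and one looks for a partition that contradicts the fewest labels. A long line of work~\cite{CGW05,ACN08,CMSY15,CLN22} brought its approximation ratio below $2$. Cohen-Addad, Lee, Li and Newman~\cite{CLLN23} then reached $1.73$ by introducing preclustering and set-based rounding. These ideas led to the cluster LP, with ratios $1.485+\eps$~\cite{CCL24} and now $1.3865+\eps$~\cite{GS26}. No ratio below $24/23$ is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{CCL24}.

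One reason to want these ratios is that flat clustering is a building block for hierarchical clustering. The passage from one level to many has been expensive. For fitting distances by an ultrametric, the first constant ratio solves Correlation Clustering on every level and loses a large factor~\cite{CDKPT21}. The improved ratio of~\cite{AKLL25} is still about $25.8$. It is natural to ask whether depth is a real source of difficulty. We answer this question when the data are comparisons, as they are in Correlation Clustering itself.

A \emph{hierarchy} on a set $V$ of $n$ \emph{leaves} is a family of nonempty subsets, called \emph{clusters}, that contains $V$ and all singletons, and in which any two members are nested or disjoint. On a triple $\{x,y,z\}$ it shows one of four \emph{patterns}. The pattern is $xy|z$ if some cluster contains $x$ and $y$ but not $z$, and similarly for $xz|y$ and $yz|x$. Otherwise it is a $\fan$. In \emph{Triplet Fitting}, every triple comes with a list of $k\ge1$ reported patterns, and the goal is a hierarchy that contradicts the fewest reports.

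For $k=1$ this is minimum rooted triplet inconsistency on complete instances, with ties allowed. If the reports are read off $k$ hierarchies, it is the problem of finding their median in the triplet distance~\cite{BDF11}.

\subsection{Our Results}

\begin{theorem}[Main Result]\label{thm:main}
Fix $\alpha\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(i)] A polynomial-time $\alpha$-approximation for Correlation Clustering gives a polynomial-time $(\alpha+\eps)$-approximation for Triplet Fitting.
\item[(ii)] A polynomial-time $\alpha$-approximation for Triplet Fitting, even only for $k=1$, gives a polynomial-time $(\alpha+\eps)$-approximation for Correlation Clustering.
\end{enumerate}
\end{theorem}

Both reductions are deterministic and use the given algorithm as a black box. A randomized algorithm is first repeated so that its ratio holds, up to $\eps$, with high probability. The results of~\cite{GS26,CCL24} quoted above then give the following.

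\begin{corollary}
For every $\eps>0$, Triplet Fitting has a randomized polynomial-time $(1.3865+\eps)$-approximation. It has no $(24/23-\eps)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

We know of no earlier constant-factor approximation for Triplet Fitting. For the median problem, the previous ratio was $2$, obtained by returning the best input hierarchy~\cite{BDF11}. Any later algorithm or hardness result for either problem in Theorem~\ref{thm:main} transfers to the other without loss.

We do not improve the ratio for Correlation Clustering itself. In particular, we do not settle whether the cluster LP can be rounded within $4/3$, the known lower bound on its integrality gap~\cite{CCL24}. Our theorem also does not cover the fitting of numerical distances.

\subsection{Our Techniques}

A top-down algorithm can pay for one wrong report on every level above it, and a leaf misplaced near the root stays misplaced on all lower levels. We avoid both difficulties by local search.

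\paragraph{The High-Level Approach}
We use three moves: relocate one leaf, rebuild the part of the tree between two nested clusters (a \emph{window}), or regroup the small children of one node. We compare the resulting hierarchy $S$ with a hierarchy $T$ that minimizes its cost plus a small multiple of its distance from $S$. Then no part of $T$ can be reverted to $S$ almost for free. A single such reversion gives a contradiction, so we never have to add up errors over scales.

\paragraph{An Exchange Theorem}
Our main technical result produces this reversion. We look at the largest scale at which some leaf is displaced between $S$ and $T$. At that scale the relevant part of the tree is a path. If disagreements are dense somewhere on the path, the two trees can swap a window whose boundary is negligible. If they are sparse everywhere, the displaced leaf can be moved on its own.

Windows are rebuilt by an algorithm with additive error. That is affordable because we only rely on it where disagreements are dense. This is the principle behind preclustering~\cite{CLLN23}. The combination of single-element moves with additive schemes comes from the ranking algorithms of Kenyon-Mathieu and Schudy~\cite{KMS07} and of Karpinski and Schudy~\cite{KS11}.

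\paragraph{Regrouping by Correlation Clustering}
When no exchange exists, $S$ and $T$ differ only among the small children of nodes. There the cost is almost a sum over pairs, with the third leaf of each triple acting as a witness. A direct reduction would charge a triple to all three of its pairs and inflate the ratio. We prevent this by clipping the pair weights and setting aside leaves that lie in many uncertain pairs. Linearizing and cancelling weights in a similar way appears in~\cite{KS11}, and discarding uncertain pairs follows~\cite{CLLN23}.

\subsection{Further Related Work}

Minimum triplet inconsistency is NP-hard on complete instances~\cite{BGJ10}, and so is the median problem~\cite{LS19}. If triples may be missing, it is hard to approximate within $2^{\log^{1-\eps}n}$~\cite{CDW13}. Maximizing the number of satisfied reports has approximation schemes on complete instances, for quartets~\cite{JKL01} and for triplets with fans~\cite{JLL15}. These have additive error proportional to the number of all reports, so they give no ratio for minimization. We borrow their bounded-size skeleton in Section~\ref{sec:window}. Local search was applied to flat Correlation Clustering in~\cite{CLPTYZ24}.

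\section{Overall Framework}

In this section we state three technical theorems and derive Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:window}, \ref{sec:exchange} and~\ref{sec:regroup}. Throughout, $O(\cdot)$ and $\Omega(\cdot)$ hide constants that depend only on $\alpha$. We fix a sufficiently small constant $\kappa>0$ and put
\[
\theta=\kappa^3,\qquad \eta=\theta^2,\qquad \gamma=\eta^4 .
\]

A \emph{node} is a cluster with at least two leaves, and its \emph{children} are its maximal proper subclusters. We write $\lca_S(Y)$ for the smallest cluster of $S$ containing $Y$, $S|_Y$ for the restriction of $S$ to $Y$, and $S(\tau)$ for the pattern of a triple $\tau$. A nonempty set $C$ is a cluster if and only if $xy|z$ holds for all distinct $x,y\in C$ and all $z\notin C$. Indeed, if $|C|\ge2$ then $\lca(C)=\lca(x,y)$ for some $x,y\in C$. In particular, a hierarchy is determined by its patterns.

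Let $f_\tau(p)\in[0,1]$ be the fraction of reports on $\tau$ that differ from $p$. The cost of $S$ is $f(S)=\sum_\tau f_\tau(S(\tau))$. We have
\begin{equation}\label{eq:fragile}
f_\tau(p)+f_\tau(p')\ge1\qquad\text{whenever }p\ne p'.
\end{equation}
So the number $\dist(S,T)$ of triples on which $S$ and $T$ differ is at most $f(S)+f(T)$.

We call $H$ a \emph{leaf move} of $S$ if the two have the same restriction to $V\setminus\{x\}$ for some $x$. There are $O(n^2)$ leaf moves.

\begin{definition}
A \emph{window} of $S$ is a pair $W=(A,B)$, where $A$ is a node and $B\subsetneq A$ is a cluster or is empty. Put $X=A\setminus B$ and $\vol(W)=|X|^2|A|$. The window \emph{owns} the triples inside $A$ that have at most one leaf in $B$.

Choose $b\in B$, and let $\phi:A\to X\cup\{b\}$ fix $X$ and send $B$ to $b$. (If $B=\emptyset$, there is no $b$.) Let $K$ be a hierarchy on a set containing $X\cup\{b\}$. The \emph{rearrangement} $S[W\leftarrow K]$ keeps the clusters of $S$ that lie inside $B$ or do not lie inside $A$, and adds the nonempty sets $\phi^{-1}(C)$ for $C\in K$.
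\end{definition}

This rearrangement has pattern $K(\phi(\tau))$ on each owned triple $\tau$, and agrees with $S$ on all other triples.

\begin{theorem}[Window Optimization]\label{thm:window}
Fix $\zeta>0$. Given a window $W$ of $S$, one can find in polynomial time a hierarchy $S'$ such that $f(S')\le f(H)+\zeta\vol(W)$ for every rearrangement $H$ of $W$.
\end{theorem}

\begin{definition}
A child $C$ of a node $A$ of $S$ is \emph{small} if $|C|<\theta|A|$, and \emph{large} otherwise. A cluster is \emph{thick} if it is reached from the root through large children only. A hierarchy $T$ \emph{conforms to $S$ at $A$} if $A\in T$, every large child of $A$ in $S$ is a child of $A$ in $T$, and all other children of $A$ in $T$ have fewer than $4\theta|A|$ leaves.
\end{definition}

\begin{theorem}[Exchange]\label{thm:exchange}
For any two hierarchies $S,T$ on the same leaves, one of the following holds.
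\begin{enumerate}
\item[(a)] $T$ conforms to $S$ at every thick node of $S$.
\item[(b)] There are hierarchies $H,H'$, with $D=\dist(S,H)>0$, such that $\{H(\tau),H'(\tau)\}=\{S(\tau),T(\tau)\}$ as multisets for all but $O(\eta D)$ triples $\tau$. Moreover, $H$ is a leaf move of $S$, or a rearrangement of a window $W$ of $S$ with $\gamma\vol(W)=O(D)$.
\end{enumerate}
\end{theorem}

For a node $A$ of $S$, let $f_A$ and $\dist_A$ count only the triples $\tau$ with $\lca_S(\tau)=A$.

\begin{theorem}[Regrouping]\label{thm:regroup}
Assume an $\alpha$-approximation for Correlation Clustering. Given a node $A$ of $S$, one can find in polynomial time a hierarchy $S^A$ with the following property. If $f(S^A)\ge f(S)$, then every hierarchy $T$ that conforms to $S$ at $A$ satisfies
\[
f_A(S)\le(\alpha+O(\kappa))\,f_A(T)+O(\kappa)\dist_A(S,T).
\]
Here $T$ may be a hierarchy on any subset of $V$ containing $A$.
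\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Start from any hierarchy $S$. In each round, try all leaf moves, the output of Theorem~\ref{thm:window} with $\zeta=\eta\gamma$ for every window, and $S^A$ for every node $A$. Accept any candidate that is strictly cheaper, and stop when there is none. Costs are multiples of $1/k$, so there are at most $kn^3$ rounds.

Let $S$ be the final hierarchy. Let $\delta=\Theta(\kappa)$ bound both $O(\kappa)$ terms of Theorem~\ref{thm:regroup}. We show by induction on $|C|$ that for every cluster $C$ of $S$ and every hierarchy $T$ on $C$,
\begin{equation}\label{eq:claim}
f(S|_C)\le g(T):=(\alpha+\delta)f(T)+\delta\dist(S|_C,T),
\end{equation}
where only triples inside $C$ are counted. This is trivial for $|C|\le2$. We may assume that $T$ minimizes $g$. Apply Theorem~\ref{thm:exchange} to $S|_C$ and $T$.

Suppose that (b) holds. A leaf move or rearrangement of $S|_C$ extends to one of $S$, with the same change in cost. Since the algorithm stopped, $f(S|_C)\le f(H)+O(\eta D)$ for either type of $H$. By the multiset identity,
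\begin{align*}
f(H)+f(H')&\le f(S|_C)+f(T)+O(\eta D),\\
D+\dist(S|_C,H')&\le\dist(S|_C,T)+O(\eta D).
\end{align*}
Hence $g(H')\le g(T)-\delta D+O(\eta D)<g(T)$, a contradiction.

So (a) holds. For each triple in $C$, either its $\lca$ is a thick node of $S|_C$, or it lies inside exactly one small child of such a node. Apply Theorem~\ref{thm:regroup} to each thick node. Apply the induction hypothesis to each of these small children, with $T$ restricted to it. The resulting inequalities concern disjoint sets of triples, and their sum is~\eqref{eq:claim}.

Finally, take $C=V$ and an optimal $T$. Then $f(S)\le(\alpha+\delta)\opt+\delta(f(S)+\opt)$. For small $\kappa$ this gives $f(S)\le(\alpha+\eps)\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take an instance of Correlation Clustering with $n$ vertices. Instances of optimum zero are easily solved, so assume $\opt\ge1$. Add $N=\lceil\alpha n^3/\eps\rceil$ dummy leaves. Report $uv|d$ whenever $uv$ is a similar pair and $d$ is a dummy. Report $\fan$ on every other triple. Making the optimal parts and the dummies the children of the root costs at most $N\opt+n^3$.

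Conversely, given a hierarchy $S$ and a dummy $d$, the maximal clusters that avoid $d$ induce a partition of the vertices. If this partition errs on $uv$, then $S$ errs on $\{u,v,d\}$. So the best dummy gives a partition of cost at most $f(S)/N$. For an $\alpha$-approximate $S$, this is at most $\alpha\opt+\eps\le(\alpha+\eps)\opt$.
\end{proof}

\section{Window Optimization}\label{sec:window}

In this section we prove Theorem~\ref{thm:window}. We use the additive scheme for dense constraint satisfaction~\cite{AKK99,AE02,MS08}; see also~\cite{KS11}.

\begin{lemma}[\cite{AKK99,AE02,MS08}]\label{lem:csp}
Fix a finite alphabet and $\zeta>0$. Suppose each triple of $m$ variables has a cost in $[0,1]$ that depends on their three values. An assignment whose total cost is within $\zeta m^3$ of the minimum can be found in deterministic polynomial time.
\end{lemma}

Let $m=|X|$. If $m<3/\zeta$, we try all rearrangements. Otherwise consider $H=S[W\leftarrow K]$, where $K$ is a hierarchy on $X\cup\{b\}$, viewed as a rooted tree. We first simplify $K$, in the manner of~\cite{JKL01}.

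Going bottom-up, mark a node when more than $\zeta m$ leaves of $X$ lie below it and below no node marked earlier. Also mark the root and $b$, and close the marked set under $\lca$. This marks $O(1/\zeta)$ vertices. Deleting them leaves components that contain at most $\zeta m$ leaves each. By closure under $\lca$, a component has at most one marked child; call it \emph{open} if it has one. Let $K'$ consist of the singletons, the marked nodes and the top nodes of the open components. It has $O(1/\zeta)$ nodes.

We claim that a triple whose pattern changes has two leaves in one component. Deleting clusters can only turn a pattern $yy'|c$ into a fan. If this happens, the clusters that contain $y,y'$ but not $c$ are all unmarked, so they lie in one component $\Gamma$. If $\lca(y,y')$ has no marked descendant, then $y,y'\in\Gamma$. Otherwise $\Gamma$ is open, so its top node is kept and must contain $c$. The marked child of $\Gamma$ lies in a single child of $\lca(y,y')$. Hence $c$ and one of $y,y'$ belong to $\Gamma$. This proves the claim, and shows that replacing $K$ by $K'$ changes the cost by at most $\zeta m^2|A|$.

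We now enumerate the rooted trees with $O(1/\zeta)$ nodes, together with the node that receives $b$. For each, it remains to attach every leaf of $X$ as a child of some node. Up to a constant, the cost is a sum of terms in $[0,1]$ on triples of $X$ and terms in $[0,|B|]$ on pairs of $X$. Spread each pair term evenly over the $m-2$ triples that contain the pair. Every triple then has cost $O(|A|/m)$, so Lemma~\ref{lem:csp} has error $O(\zeta)m^2|A|$. Rescaling $\zeta$ proves Theorem~\ref{thm:window}.

\section{The Exchange Theorem}\label{sec:exchange}

In this section we prove Theorem~\ref{thm:exchange}. A triple is a \emph{conflict} if its patterns in $S$ and $T$ differ.

In any hierarchy, a leaf $x$ gives one of four \emph{answers} to a pair $\pi=\{a,a'\}$. The answer is ``out'' if $x\notin\lca(\pi)$. It is ``$a$'' or ``$a'$'' if $x$ lies in the child of $\lca(\pi)$ that contains that leaf, and it is ``fan'' otherwise. We say that $x$ \emph{conflicts with} $\pi$ if its answers in $S$ and $T$ differ. This happens exactly when $x\notin\pi$ and $\pi\cup\{x\}$ is a conflict.

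For a window $W=(A,B)$, let $\Pi(W)$ be the set of pairs inside $A$ but not inside $B$, and put $\lambda(W)=|\Pi(W)|$.

\subsection{Calm Windows}

For a thick node $A$, fix a largest child. Let $h(A)$ be this child if it is large and not a singleton, and let $h(A)=\emptyset$ otherwise. A \emph{path window} is a window $(A,h^j(A))$ with $A$ thick and $j\ge1$. It is a \emph{step} if $j=1$.

A path window $W$ is \emph{calm} if no leaf conflicts with more than $\eta\lambda(W)$ pairs of $\Pi(W)$. In that case, given three leaves, any set of more than $3\eta\lambda(W)$ pairs of $\Pi(W)$ contains one that conflicts with none of the three. We call such a pair an \emph{anchor} for them.

\begin{lemma}\label{lem:calm}
If the step $(A,h(A))$ is calm, then $T$ conforms to $S$ at $A$.
\end{lemma}
\begin{proof}
Put $t=|A|$ and $\lambda=\lambda(A,h(A))$. At least $\lambda/2$ pairs of the step have their leaves in different children of $A$. This is because $h(A)$ is a largest child, or else all children are small or singletons. Given $x,y\in A$ and $z\notin A$, take an anchor $\pi$ among these pairs. Then $\lca_T(\pi)$ contains $x,y$ but not $z$. Hence $A\in T$.

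Let $C$ be a large child. If $C=h(A)$, then $\lambda\le t(t-|C|)$. Otherwise $|C|\le t/2$ and $\lambda\le t^2/2$. In both cases $|C|(t-|C|)\ge\theta\lambda>3\eta\lambda$. So anchors $\{a,a'\}$ with $a\in C$ and $a'\in A\setminus C$ exist. For $x,y\in C$ and $z\notin C$, the leaves $x,y$ answer ``$a$'' and $z$ does not. Hence $C\in T$.

Suppose that $C\subsetneq Y\subsetneq A$ for some $Y\in T$. Take such an anchor for some $z\in Y\setminus C$ and $z'\in A\setminus Y$. If $a'\in Y$, then $z'$ answers ``out'' in $T$ but not in $S$. If $a'\notin Y$, then $z$ answers ``$a$'' in $T$ but not in $S$. Both are impossible, so $C$ is a child of $A$ in $T$.

Finally, let $Y$ be any other child of $A$ in $T$, and let $c\in A\setminus Y$. If $|Y|\ge4\theta t$, there are at least $(3\theta t)(2\theta t)/2>\eta\lambda$ pairs $\{y,y'\}\subseteq Y$ such that $y,y',c$ lie in three different children of $A$ in $S$. The leaf $c$ conflicts with all of them, contrary to calmness.
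\end{proof}

If all path windows are calm, Lemma~\ref{lem:calm} gives alternative (a). From now on, let $W^*$ be a path window that is not calm and has $\Delta=\lambda(W^*)$ as large as possible. Let $x$ be a leaf that conflicts with more than $\eta\Delta$ of its pairs.

\subsection{The Spine and Its Blocks}

Call a thick node $A$ \emph{light} if $\lambda(A,h(A))\le\Delta$. Lemma~\ref{lem:calm} applies to every thick node that is not light. Extend $W^*$ upwards and downwards by steps at light nodes for as long as possible. Call the resulting path window $(\hat A,\hat B)$ the \emph{spine}.

If $\hat B\neq\emptyset$, it is not light, so $\hat B\in T$ and $\binom{|\hat B|}{2}>\Delta$. We also have $\hat A\in T$. This is clear if $\hat A$ is the root. Otherwise $\hat A$ is a large child of a thick node $A^+$, and it suffices to see that $A^+$ is not light. If $h(A^+)=\hat A$, that is why the extension stopped. If not, $\Pi(A^+,h(A^+))$ strictly contains $\Pi(W^*)$.

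Cut the spine into consecutive path windows $W_j=(C_j,C_{j-1})$, called \emph{blocks}, where
\[
\hat B=C_0\subset C_1\subset\dots\subset C_p=\hat A,\qquad \Delta\le\lambda(W_j)\le3\Delta .
\]
Each step has at most $\Delta$ pairs, so a greedy choice achieves this, with $\lambda(W_j)>\Delta$ for all $j$ whenever $p\ge2$. Thus all blocks are calm when $p\ge2$.

Put $t_j=|C_j|$ and $m_j=t_j-t_{j-1}$. From $\lambda(W_j)=\binom{t_j}{2}-\binom{t_{j-1}}{2}$ we get, for $1\le j\le p$,
\begin{equation}\label{eq:sizes}
t_j^2\ge2\Delta,\qquad \Delta/t_j\le m_j\le12\Delta/t_j,\qquad t_j\le2t_{j-1}\ \text{ if }C_{j-1}\ne\emptyset .
\end{equation}
For $j\ge2$, call the pairs in $C_{j-1}\times(C_j\setminus C_{j-1})$ the \emph{crossing pairs} of block $j$. By~\eqref{eq:sizes} they make up at least half of $\Pi(W_j)$. The $\lca_S$ of a crossing pair lies between $C_{j-1}$ and $C_j$.

The \emph{level} of a leaf or a pair is the least $j$ such that $C_j$ contains it, and is $p+1$ if there is no such $j$. Let $N_j$ be the number of conflicts that contain a pair of level $j$. Define the \emph{densities}
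\[
\rho_j=N_jt_j/\Delta^2\quad(1\le j\le p),\qquad \rho=\max_j\rho_j .
\]

\begin{lemma}\label{lem:local}
Let $p\ge2$ and $1\le j\le p$. Every leaf lies in at most $9\eta\Delta$ conflicts that contain a pair of level $j$. Moreover, $\rho=O(\eta)$.
\end{lemma}
\begin{proof}
Let the leaves $y_1,y_2,y_3$ of a conflict have levels $l_1\le l_2\le l_3$. Its pairs have levels $l_2,l_3,l_3$. If $l_2<l_3$, its pattern in $S$ is $y_1y_2|y_3$. Then $l_2\ne0$ and $l_3\ne p+1$, since $\hat B$ (if nonempty) and $\hat A$ are clusters of $T$. Also $l_3=l_2+1$. Otherwise an anchor among the crossing pairs of block $l_2+1$ would give $y_1y_2|y_3$ in $T$.

So if one pair of a conflict has level $j$, all its pairs belong to blocks $j-1$, $j$ or $j+1$. These blocks are calm, which gives the first statement. Every pair of level $j$ contains a leaf of level $j$. Hence $N_j\le9\eta\Delta m_j$, and~\eqref{eq:sizes} gives the second statement.
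\end{proof}

\subsection{Matching Windows}

We choose a central block $i$. If $\rho\ge\gamma$, choose it so that $\rho_i=\rho$. If $\rho<\gamma$, choose it so that $x$ conflicts with more than $\eta\Delta/2$ pairs of level $i$. This is possible because $W^*$ meets at most two blocks. Put $t=t_i$.

\begin{lemma}\label{lem:match}
There are windows $W=(A,B)$ of $S$ and $W'=(A',B')$ of $T$ such that the following hold, with $X=A\setminus B$ and $Z=(A\triangle A')\cup(B\triangle B')$.
\begin{enumerate}
\item[(i)] $\Pi(W)$ contains all pairs of block $i$, and only pairs of blocks $i-1,i,i+1$. Also $|A|\le2t$ and $|X|=O(\Delta/t)$, and either $B=B'=\emptyset$ or $|B|\ge t/4$.
\item[(ii)] $x\notin Z$ and $|Z|=O(\min\{\rho,\eta\}\Delta/t)$. If $p=1$, then $Z=\emptyset$.
\item[(iii)] Every conflict that avoids $Z$ and contains a pair of $\Pi(W)$ is owned by $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
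For $2\le j\le p$, take a uniformly random crossing pair $\pi$ of block $j$. Put $E=\lca_S(\pi)$ and $E'=\lca_T(\pi)$. Every leaf of $E\triangle E'$ conflicts with $\pi$. So the expected size of $E\triangle E'$ is at most $6N_j/\Delta$, and $x$ belongs to it with probability at most $2\eta$. By Markov's inequality, some $\pi$ has $|E\triangle E'|\le12N_j/\Delta$ and $x\notin E\triangle E'$.

If $i<p$, let $A,A'$ be such clusters $E,E'$ from block $i+1$; otherwise put $A=A'=\hat A$. If $i\ge3$, let $B,B'$ be such clusters from block $i-1$; otherwise put $B=B'=\hat B$. Then (i) and (ii) follow from~\eqref{eq:sizes} and Lemma~\ref{lem:local}.

Since $|X|\ge\Delta/t$ and $\Delta\le t^2$, the set $Z$ is at most half as large as $X$, and at most half as large as $B$ if $B\neq\emptyset$. So $A'$ contains a leaf outside $B'$, and it meets $B'$ unless $B'$ is empty. Hence $B'\subsetneq A'$, and $W'$ is a window.

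For (iii), consider a triple that avoids $Z$, contains a pair of $\Pi(W)$ and is not owned. It has exactly two leaves in $A$, or exactly two leaves in $B$. The same two leaves are then separated from the third by $A'$ or by $B'$, so it is not a conflict.
\end{proof}

The two windows contain the same pairs, and own the same triples, among those that avoid $Z$. By (ii), the number of pairs in $\Pi(W)\cup\Pi(W')$ that meet $Z$ is at most
\begin{equation}\label{eq:boundary}
|Z|\cdot|A\cup A'|=O(\min\{\rho,\eta\}\Delta).
\end{equation}

\subsection{The Dense Case: Exchanging a Window}

Assume $\rho\ge\gamma$. If $B\neq\emptyset$, choose $b$ uniformly from $B\setminus Z=B'\setminus Z$. Using this $b$ in both windows, put
\[
H=S[W\leftarrow T],\qquad H'=T[W'\leftarrow S].
\]
Let $\tau$ avoid $Z$. If $\tau$ is not owned, then $H(\tau)=S(\tau)$ and $H'(\tau)=T(\tau)$. If it is owned, replacing its leaf in $B$ (if any) by $b$ changes its pattern in neither $S$ nor $T$. So $H(\tau)=T(\tau)$ and $H'(\tau)=S(\tau)$. Thus the multiset identity can fail only on triples that meet $Z$ and have $H(\tau)\ne S(\tau)$ or $H'(\tau)\ne T(\tau)$.

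Suppose $Z\ne\emptyset$, so that $p\ge2$. By calmness and~\eqref{eq:boundary}, every leaf conflicts with $O(\eta\Delta)$ pairs of $\Pi(W)\cup\Pi(W')$. If $H(\tau)\ne S(\tau)$, then $\tau$ is owned by $W$ and $\phi(\tau)$ is a conflict. For a fixed $z\in Z$, such triples $\tau=\{z\}\cup\pi$ are of three kinds.
\begin{itemize}
\item $z\in B$, and $b$ conflicts with $\pi\subseteq X$. There are $O(\eta\Delta)$ of these.
\item $z\in X$, and $z$ conflicts with $\pi\subseteq X$. There are $O(\eta\Delta)$ of these.
\item $z\in X$ and $\pi=\{l,y\}$ with $l\in B$, where $z$ conflicts with $\{b,y\}$. Their expected number is $(|B|/|B\setminus Z|)\cdot O(\eta\Delta)=O(\eta\Delta)$.
\end{itemize}
The same count applies to $H'$ and $T$, since $|B'|\le3|B\setminus Z|$. So for some $b$, the number of failures is
\[
O(|Z|\eta\Delta)=O(\eta\rho\Delta^2/t)=O(\eta N_i).
\]

By Lemma~\ref{lem:match}(iii), $H$ differs from $S$ on every conflict that avoids $Z$ and contains a pair of level $i$. Lemma~\ref{lem:local} then gives $D\ge N_i-9\eta\Delta|Z|\ge N_i/2>0$. Finally, $\vol(W)=O(\Delta^2/t)=O(N_i/\gamma)$. This is alternative (b).

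\subsection{The Sparse Case: Exchanging a Leaf}

Assume $\rho<\gamma$. Then the number $M$ of conflicts that contain a pair of $\Pi(W)$ is $O(\gamma\Delta^2/t)$. Let $\Pi^\circ$ be the set of pairs in $\Pi(W)$ that avoid $Z\cup\{x\}$. By~\eqref{eq:boundary}, $x$ conflicts with more than $\eta\Delta/4$ pairs of $\Pi^\circ$.

These conflicts are owned by $W$, so $x\in A$. If $x$ were in $B$, the pairs would lie in $X\setminus Z$, and every leaf of $B\setminus Z$ would conflict with all of them. That would give $M=\Omega(t\eta\Delta)=\Omega(\eta\Delta^2/t)$, which is false. Hence $x\in A\setminus B$, and likewise $x\in A'\setminus B'$.

\begin{lemma}\label{lem:transfer}
There is a leaf move $H$ of $S$ that changes only triples $\{x\}\cup\pi$ with $\pi\in\Pi(W)$, and in which $x$ gives the same answer as in $T$ to all but $O(\sqrt\gamma\,\Delta)$ pairs of $\Pi^\circ$. The same holds with $(S,W)$ and $(T,W')$ interchanged.
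\end{lemma}
\begin{proof}
A hierarchy on $V\setminus\{x\}$ offers two kinds of \emph{positions} for $x$. Inserting $x$ \emph{at} a node $Y$ makes it a new child of $Y$. Inserting it \emph{beside} a cluster $Y$ creates a node with children $Y$ and $\{x\}$. The positions form a tree, in which ``at $Y$'' is adjacent to ``beside $Y$'' and to the positions beside the children of $Y$.

Consider a pair $\pi=\{a,a'\}$ with $\lca$ $Y$. Delete the three edges joining ``at $Y$'' to the positions beside $Y$ and beside the children containing $a$ and $a'$. The four remaining components correspond to the four answers to $\pi$. Each has exactly one position incident to a deleted edge, which we call the \emph{gate} of $\pi$ for that answer.

Let $q_0$ be the position of $x$ in $T|_{V\setminus\{x\}}$. For $\pi\in\Pi^\circ$, let $q(\pi)$ be the gate of $\pi$ for the answer of $x$ in $T$. Suppose that $q(\sigma)$ and $q_0$ give different answers to $\pi$. Then the path from $q_0$ to $q(\sigma)$ passes through $q(\pi)$ before its end, so $q(\pi)$ is strictly closer to $q_0$.

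Put $r=\lceil\sqrt\gamma\,\Delta\rceil$, which is at most $|\Pi^\circ|$. Choose $\sigma$ uniformly from $r$ pairs of $\Pi^\circ$ whose gates are closest to $q_0$. Then $q(\sigma)$ and $q_0$ give different answers to at most $r-1\le\sqrt\gamma\,\Delta$ pairs of $\Pi^\circ$.

Obtain $H$ from $S$ by removing $x$ and reinserting it at the gate of $\sigma$ for the same answer. The answer that a given gate of $\sigma$ gives to $\pi$ depends only on the restriction of the hierarchy to $\sigma\cup\pi$. So $x$ in $H$ answers $\pi$ as $q(\sigma)$ does, unless $\sigma\cup\pi$ contains a conflict. In that case a leaf of $\sigma$ conflicts with $\pi$, or a leaf of $\pi$ conflicts with $\sigma$.

Each leaf lies in $\sigma$ with probability at most $|A|/r$, so the expected number of pairs $\pi$ of the first kind is at most $3M|A|/r$. The expected number of leaves that conflict with $\sigma$ is at most $3M/r$, and each lies in at most $|A|$ pairs of $\Pi^\circ$. In total we get $O(Mt/r)=O(\sqrt\gamma\,\Delta)$ such pairs in expectation. Fix a $\sigma$ that attains this bound.

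The pair $\sigma$ lies inside $A$ and not inside $B$. So $A$, and $B$ if nonempty, are still clusters of $H$. It follows that only triples $\{x\}\cup\pi$ with $\pi\in\Pi(W)$ change. The argument used only properties of $\Pi^\circ$ that are shared by the two windows, so it also applies with the roles interchanged.
\end{proof}

Let $H$ and $H'$ be the two hierarchies given by Lemma~\ref{lem:transfer}. The multiset identity holds on every triple changed by neither move. It also holds on $\{x\}\cup\pi$ for all but $O(\sqrt\gamma\,\Delta)$ pairs $\pi\in\Pi^\circ$. By~\eqref{eq:boundary}, only $O(\gamma\Delta)$ other triples can change. So there are $O(\eta^2\Delta)$ failures, while
\[
D\ge\eta\Delta/4-O(\eta^2\Delta)\ge\eta\Delta/8>0 .
\]
This is again alternative (b), and Theorem~\ref{thm:exchange} is proved.

\section{Regrouping by Correlation Clustering}\label{sec:regroup}

In this section we prove Theorem~\ref{thm:regroup}.

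\subsection{Weighted Instances}

Given weights $w_u\in[-1,1]$ on the pairs $u$ of a set, define the cost of a partition $Q$ by
\[
\cc(Q)=\sum_{u\text{ joined by }Q}\frac{1-w_u}{2}+\sum_{u\text{ separated by }Q}\frac{1+w_u}{2}.
\]
The next lemma is a deterministic form of the blow-up reduction in~\cite{CMSY15}.

\begin{lemma}\label{lem:weighted}
Given an $\alpha$-approximation for Correlation Clustering, one can find in polynomial time a partition $Q$ with $\cc(Q)\le\alpha\min_{Q'}\cc(Q')+\kappa$.
\end{lemma}
\begin{proof}
Let the set have $n$ elements. Take a prime $q$, polynomial in $n$, with $\sqrt q\ge3(\alpha+1)n^2/\kappa$. Replace each element by $N=q^2$ mutually similar copies, indexed by $\mathbb F_q^2$. For a pair $u$, put $p_u=(1+w_u)/2$. Declare copy $(a,b)$ of its first element similar to copy $(c,d)$ of its second exactly when $(ac+b+d)\bmod q<\lfloor p_uq\rfloor$.

For a single residue, the corresponding $N\times N$ matrix $L$ is $q$-regular and satisfies $LL^{\top}=qI+J-I_q\otimes J_q$, where $J$ denotes an all-ones matrix. Hence $\|L-J/q\|\le\sqrt q$. So the similarity matrix of $u$ is within $2q^{3/2}$ of $p_uJ$ in operator norm.

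Given a clustering of the copies, choose one uniformly random copy of each element. This induces a partition of the elements. Apply the norm bound to the two whole groups of copies, and to their intersections with each cluster. By Cauchy--Schwarz, the number of errors between the two groups, divided by $N^2$, is within $6/\sqrt q$ of the expected cost of $u$. The total discrepancy is at most $3n^2/\sqrt q$.

A partition of the elements lifts to the copies with no errors inside groups. So running the given algorithm on the copies yields expected cost at most $\alpha\min\cc+3(\alpha+1)n^2/\sqrt q$. The choice of copies is derandomized by conditional expectations.
\end{proof}

\subsection{The Regrouping Move}

Let $t=|A|$, let $U$ be the union of the small children of $A$, and let $P$ be the partition of $U$ into these children. If $U=\emptyset$, take $S^A=S$; the theorem is then trivial. Otherwise $t>1/\theta$. For a pair $u=\{y,y'\}\subseteq U$, put
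\[
G_u=\sum_{c\in A\setminus u}\bigl(f_{u\cup\{c\}}(\fan)-f_{u\cup\{c\}}(yy'|c)\bigr).
\]
Let $w_u$ be $G_u/((1-\kappa)t)$, clipped to the interval $[-1,1]$. Then $|tw_u-G_u|\le\kappa t$.

Call $u$ \emph{active} if $w_u>-1$. Call a leaf \emph{busy} if it lies in more than $\kappa t/8$ active pairs. Let $U_0\subseteq U$ be the set of leaves that are not busy, and let $\cc_0$ count only pairs inside $U_0$.

Apply Lemma~\ref{lem:weighted} to $U_0$, and break every part larger than $\kappa t/2$ into singletons. This does not increase $\cc_0$, because each leaf of such a part has at least as many inactive as active partners in it. Add the busy leaves as singletons, and call the resulting partition $R$.

To obtain $S^A$, delete the small children of $A$ and their descendants, and add the clusters of $S|_Y$ for each part $Y$ of $R$.

\subsection{Analysis}

Let $T$ conform to $S$ at $A$. Its children of $A$ inside $U$ form a partition $P'$, whose parts have fewer than $4\theta t$ leaves. If $P'=P$, then $f_A(S)=f_A(T)$ and we are done. So assume $P'\neq P$. Write $d(\cdot,\cdot)$ for the number of pairs that are joined by exactly one of two partitions.

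\begin{lemma}\label{lem:linear}
We have $t\,d(P,P')\le2\dist_A(S,T)$, and
\begin{align*}
f(S^A)-f(S)&\le t\bigl(\cc(R)-\cc(P)\bigr)+O(\kappa t)\,d(P,R),\\
f_A(S)-f_A(T)&\le t\bigl(\cc(P)-\cc(P')\bigr)+O(\kappa t)\,d(P,P').
\end{align*}
\end{lemma}
\begin{proof}
Let $Q$ be $R$ or $P'$, respectively. All parts of $P$ and $Q$ have at most $\kappa t$ leaves. A triple counted on the left side changes its pattern only if it lies inside $A$ and contains a pair $u=\{y,y'\}$ on which $P$ and $Q$ differ.

Fix such a pair. All but $4\kappa t$ leaves $c\in A$ lie outside the parts of $y$ and $y'$ in both partitions. For these $c$, the triple $u\cup\{c\}$ has $\lca_S$ equal to $A$ and contains no other differing pair. Its pattern is $yy'|c$ where $u$ is joined, and $\fan$ where $u$ is separated. This proves the first bound. It also shows that separating $u$ rather than joining it changes the cost by $G_u\pm O(\kappa t)=tw_u\pm O(\kappa t)$, including the remaining triples. Summing over $u$ gives the other two bounds.
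\end{proof}

The next lemma shows that the flat instance does not overcount the cost of $T$.

\begin{lemma}\label{lem:charge}
We have $(1-\kappa)\,t\,\cc_0(P')\le f_A(T)$. The number $\beta$ of busy leaves satisfies $\theta t^2\beta=O(\kappa)f_A(T)$.
\end{lemma}
\begin{proof}
For $u=\{y,y'\}\subseteq U$, put $s_u=1$ if $P'$ separates $u$, and $s_u=-1$ otherwise. At most $10\theta t$ leaves, including $y$ and $y'$, lie in a part of $P$ or $P'$ that meets $u$. Call the other leaves of $A$ the \emph{witnesses} of $u$. For a witness $c$, the triple $\tau=u\cup\{c\}$ is counted by $f_A$. Its pattern in $T$ is $\fan$ if $s_u=1$ and $yy'|c$ if $s_u=-1$. By~\eqref{eq:fragile},
\[
f_\tau(T(\tau))\ge\tfrac12\Bigl(1+s_u\bigl(f_\tau(\fan)-f_\tau(yy'|c)\bigr)\Bigr).
\]
The right side lies in $[0,1]$ for every $c\in A\setminus u$, and its sum over these $c$ is $(t-2+s_uG_u)/2$. So for any set of witnesses that omits $e$ leaves of $A$, the corresponding triples cost $T$ at least
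\begin{equation}\label{eq:witness}
\max\bigl\{0,\ (t+s_uG_u)/2-e\bigr\}.
\end{equation}

Let $u\subseteq U_0$ have positive cost in $P'$. Then $u$ is active or is joined by $P'$. Use only those witnesses that form no active pair with $y$ or $y'$. Then $e\le10\theta t+\kappa t/4\le\kappa t/2$, so~\eqref{eq:witness} is at least $(1-\kappa)t(1+s_uw_u)/2$. No triple is used twice, because its other two pairs are neither active nor joined by $P'$. Summing over $u$ proves the first statement.

A busy leaf lies in at least $\kappa t/8-4\theta t\ge\kappa t/16$ active pairs that $P'$ separates. Each of them has $G_u>-(1-\kappa)t$. Using all witnesses, \eqref{eq:witness} is at least $\kappa t/2-10\theta t\ge\kappa t/4$. A triple is counted at most six times in this way. So $f_A(T)\ge\beta\kappa^2t^2/384$, and the second statement follows from $\theta=\kappa^3$.
\end{proof}

\paragraph{Completing the Proof}
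Assume $f(S^A)\ge f(S)$. Add the last two inequalities of Lemma~\ref{lem:linear}, and use the triangle inequality for $d$. This gives
\[
f_A(S)-f_A(T)\le t\bigl(\cc(R)-\cc(P')\bigr)+O(\kappa t)\bigl(d(P,P')+d(P',R)\bigr).
\]
The partition $R$ separates every pair that contains a busy leaf, and $P'$ joins at most $4\theta t\beta$ such pairs. A pair on which two partitions differ costs them exactly $1$ in total. Therefore
\begin{align*}
\cc(R)-\cc(P')&\le\cc_0(R)-\cc_0(P')+4\theta t\beta,\\
d(P',R)&\le\cc_0(R)+\cc_0(P')+4\theta t\beta .
\end{align*}
Also $\cc_0(R)\le\alpha\cc_0(P')+\kappa$ and $d(P,P')\ge1$. Combining these bounds with Lemmas~\ref{lem:linear} and~\ref{lem:charge}, we get
\begin{align*}
f_A(S)-f_A(T)&\le(\alpha-1+O(\kappa))\,t\,\cc_0(P')+O(\theta t^2\beta)+O(\kappa t)\,d(P,P')\\
&\le(\alpha-1+O(\kappa))\,f_A(T)+O(\kappa)\dist_A(S,T).
\end{align*}
This proves Theorem~\ref{thm:regroup}, and with it Theorem~\ref{thm:main}.

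\end{document}
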